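\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\wt}{\widetilde}

\title[Extremes by comparison with a Cauchy process]{Extremes of $q$-Ornstein--Uhlenbeck processes by comparison with a Cauchy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the two limit theorems of Y.~Wang on the extremes of $q$-Ornstein--Uhlenbeck processes, $q\in(-1,1)$: the asymptotics of the excursion probability, and the convergence of the minimum of i.i.d.\ copies to a semi-min-stable process. Both follow from one fact. In the angular coordinate, the process near the boundary is close in total variation to the norm of a three-dimensional Cauchy process. As a by-product, the Pickands constant of the problem is shown to be $\pi/2$.
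\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extremes of the $q$-Ornstein--Uhlenbeck processes $X^{(q)}$, $q\in(-1,1)$. These stationary Markov processes are the classical versions of certain non-commutative Gaussian processes \cite{Biane,BKS}, although only their explicit densities matter here. Unlike its Gaussian namesake, $X^{(q)}$ moves by jumps and is confined to the interval with endpoints $b_q^\pm:=\pm2/\sqrt{1-q}$. Wang \cite{Wang} answered two questions about its behavior near an endpoint. How likely is a close approach during a fixed time interval? What does the minimum of many independent copies look like? We prove both of Wang's theorems in full, by a shorter route.

\subsection{Review of earlier work}
Write $(a;q)_\infty:=\prod_{k\ge0}(1-aq^k)$ and $(q)_\infty:=(q;q)_\infty$, and magnify the lower endpoint by setting
\[
\wt X^{(q,\epsilon)}_t:=\sqrt{1-q}\cdot\frac{X^{(q)}_{\epsilon t}-b_q^-}{\epsilon^2}.
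\]
Bryc and Wang \cite{BW} showed that this process, started from $w$, converges in finite-dimensional distributions as $\epsilon\downarrow0$. The limit is the \emph{tangent process} $\Z^w$, the Markov process started from $w$ with transition density
\begin{equation}\label{eq:p}
p_t(u,v):=\frac{2t\sqrt v}{\pi[(u-v)^2+2(u+v)t^2+t^4]},\qquad u\ge0,\ v>0.
\end{equation}
The two theorems of \cite{Wang} are expressed in terms of $\Z$.

\medskip\noindent(i) \emph{Excursion probability} \cite[Theorem 4.2]{Wang}. The probability that $X^{(q)}$ comes within $\epsilon^2/\sqrt{1-q}$ of $b_q^-$ during $[0,L]$ is asymptotic to $\epsilon^2(q)_\infty^3LH/\pi$. Here $H\in(0,\infty)$ is defined as a limit, like the constant in Pickands' theorem for Gaussian processes \cite{Pickands}.

\medskip\noindent(ii) \emph{Minimum process} \cite[Theorem 5.2]{Wang}. For a suitable $\epsilon_n\downarrow0$, the minimum of $n$ independent copies of $\wt X^{(q,\epsilon_n)}$ converges weakly in $D(\R)$ to the lower envelope of a Poisson system of tangent processes. The Gaussian prototype is due to Brown and Resnick \cite{BR}; see also \cite{KSH}. The limit is semi-min-stable in the sense of Penrose \cite{Penrose92}.

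\medskip
The proofs in \cite{Wang}, the only ones we know of, rest on weak convergence to $\Z$ in the Skorokhod space. This is obtained from uniform estimates of infinite products and a theorem on convergence of Feller semigroups. Distant starting points are then controlled by a hitting inequality of Khoshnevisan and Xiao. Finally, (i) requires an asymptotic analysis of a double sum, and (ii) requires order statistics and a study of the continuity of the minimum in the Skorokhod topology.

\subsection{Overview of main results}
Statements (i) and (ii) are Theorems \ref{thm:excursion} and \ref{thm:BR} below. The main point is that, in the right coordinate, the convergence to the tangent process holds in total variation. Write $X^{(q)}=b_q^-\cos\Theta$. The ratio of the transition density of $\Theta$ to that of $\sqrt\Z$, for a step from $x$ to $y$ in time $t$, turns out to be
\[
\exp\left\{g(y)-g(x)+O\big(t+(x-y)^2\big)\right\}
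\]
for a smooth function $g$. Multiply these ratios along a partition of a time interval. The terms in $g$ telescope, and the errors add up to the length of the interval plus a quadratic variation. The resulting bound does not depend on the partition, so it passes to the laws of the paths. Time reversal takes care of distant starting points.

This gives Theorem \ref{thm:TV}, and leaves no tightness or continuity to check. Statement (i) then follows from Bonferroni's inequality, and (ii) from the Poisson limit of the binomial law. We use no result of \cite{Wang} or \cite{BW}. We also show that $H=\pi/2$, a value not determined in \cite{Wang}. This last step uses classical potential theory, and nothing else depends on it.

Several ingredients are borrowed. The trigonometric form of the transition density is the $q$-Mehler kernel \cite[Section 13.1]{Ismail}. The process $\sqrt\Z$ is the norm of a Cauchy process in $\R^3$, by a formula of Kyprianou and O'Connell \cite[Corollary 1]{KO}. We claim no novelty for this identification, which we believe was noticed in work on the open exclusion process; see \cite{BWW}. Our likelihood ratio is an elementary, discrete-time form of the Girsanov transforms for jump processes \cite{CFTYZ,SV}. Lemma \ref{lem:reversal} is Ottaviani's argument run backwards in time, and the use of blocks separated by gaps is standard \cite{LLR}.

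Section \ref{sec:prelim} introduces the two processes to be compared, and Section \ref{sec:TV} compares them. The excursion probability is treated in Section \ref{sec:excursion} and the minimum process in Section \ref{sec:min}.

\section{Preliminaries on the two Markov processes}\label{sec:prelim}

Fix $q\in(-1,1)$. The letter $C$ denotes finite constants that depend only on $q$, unless stated otherwise. The process $\{X^{(q)}_t\}_{t\in\R}$ is the stationary c\`adl\`ag Feller process on $[b_q^-,b_q^+]$ with marginal and transition densities \cite{BMS,Sz}
\begin{align*}
f(v)&=\frac{\sqrt{1-q}\,(q)_\infty}{2\pi}\sqrt{4-(1-q)v^2}\,\prod_{k\ge1}\left[(1+q^k)^2-(1-q)q^kv^2\right],\\
f_t(u,v)&=f(v)\,(e^{-2t};q)_\infty\Big/\prod_{k\ge0}\varphi(e^{-t}q^k,u,v),
\end{align*}
where $\varphi(a,u,v):=(1-a^2)^2-(1-q)a(1+a^2)uv+(1-q)a^2(u^2+v^2)$.

Define $\Theta_t\in[0,\pi]$ by $X_t^{(q)}=b_q^-\cos\Theta_t$. For $u=b_q^-\cos x$, $v=b_q^-\cos y$ and real $a$,
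\[
(1+a)^2-(1-q)av^2=|1-ae^{2iy}|^2,\quad
\varphi(a,u,v)=|1-ae^{i(x+y)}|^2\,|1-ae^{i(x-y)}|^2.
\]
Hence $\Theta$ has marginal density $m(y)=\frac{(q)_\infty}{2\pi}|(e^{2iy};q)_\infty|^2$ and transition density
\begin{equation}\label{eq:k}
k_t(x,y)=m(y)\,\frac{(e^{-2t};q)_\infty}{|(e^{-t+i(x+y)};q)_\infty|^2\,|(e^{-t+i(x-y)};q)_\infty|^2}.
\end{equation}
The fraction is symmetric in $x$ and $y$, so $\Theta$ is reversible. Put $\Theta^\epsilon_t:=\Theta_{\epsilon t}/\epsilon$. Then $\wt X^{(q,\epsilon)}=\psi_\epsilon(\Theta^\epsilon)$, where $\psi_\epsilon(x):=2(1-\cos\epsilon x)/\epsilon^2$ is increasing on $[0,\pi/\epsilon]$ and satisfies
\begin{equation}\label{eq:psi}
|\psi_\epsilon(x)-x^2|\le\epsilon^2x^4/12.
\end{equation}

Next, let $\{\xi_t\}_{t\in\R}$ be a two-sided c\`adl\`ag Cauchy process in $\R^3$. It has $\xi_0=0$ and independent increments, with density $t\pi^{-2}(t^2+|z|^2)^{-2}$ over a time $t$. Fix a unit vector $\mathbf e$ and put $R^x_t:=|x\mathbf e+\xi_t|$ for $x\ge0$. By rotation invariance, $R^x$ is Markov in either direction of time, with transition density
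\begin{align}
c_t(x,y)&=\int_{-1}^1\frac{2\pi y^2\,t\,ds}{\pi^2(t^2+x^2+y^2-2xys)^2}\notag\\
&=\frac{4ty^2}{\pi[t^2+(x+y)^2][t^2+(x-y)^2]}.\label{eq:c}
\end{align}
Since $c_t(x,y)=2y\,p_t(x^2,y^2)$, we may take $\Z^w=(R^{\sqrt w})^2$. This also gives the two-sided tangent process of \cite{Wang}, whose forward and backward halves are independent copies of $\Z^w$. The density of $|\xi_t|$ is $c_t(0,y)\le2t/y^2$, so
\begin{equation}\label{eq:tail}
\proba(|\xi_t|>r)\le 2t/r\qquad\text{and}\qquad\esp\big(|\xi_t|^2\wedge r^2\big)\le4tr,\qquad r>0.
\end{equation}

Let $P^\epsilon_x$ be the law of $\{\Theta_t^\epsilon\}_{t\ge0}$ started from $x$, and let $Q_x$ be the law of $R^x$. We shall compare the following two measures on $D(\R)$:
\[
\mu_\epsilon:=\frac{3\pi}{2(q)_\infty^3\,\epsilon^3}\Law(\Theta^\epsilon),\qquad
\nu:=\int_0^\infty Q_x\,3x^2\,dx.
\]
Because $x^2c_t(x,y)$ is symmetric in $x$ and $y$, the joint density of the coordinates $\omega_{t_0},\dots,\omega_{t_n}$ under $\nu$ is $3x_0^2\prod_jc_{t_j-t_{j-1}}(x_{j-1},x_j)$ for all real $t_0<\dots<t_n$. Thus $\nu$, like $\mu_\epsilon$, is invariant under time shifts.

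For a finite signed measure $\sigma$ on paths, write
\[
\|\sigma\|_T:=\sup\big\{|\sigma(B)|:B\in\boldsymbol\sigma(\omega_t,\ 0\le t\le T)\big\}.
\]
The events that depend on finitely many coordinates form a generating algebra, so the supremum may be restricted to them.

\section{Total variation convergence to the tangent process}\label{sec:TV}

Both limit theorems will be deduced from the following one. Set
\[
A_{T,M}:=\Big\{\omega:\inf_{t\in[0,T]}\omega_t<M\Big\}.
\]

\begin{Thm}\label{thm:TV}
Let $T,K,M>0$. As $\epsilon\downarrow0$,
\begin{equation}\label{eq:TV1}
\sup_{x\in[0,K]}\|P^\epsilon_x-Q_x\|_T\to0.
\end{equation}
Moreover, $\nu(A_{T,M})<\infty$ and
\begin{equation}\label{eq:TV2}
\|\mu_\epsilon(\cdot\cap A_{T,M})-\nu(\cdot\cap A_{T,M})\|_T\to0.
\end{equation}
\end{Thm}

The proof uses two lemmas. For the first, introduce the entire function
\[
E(z):=\frac{(e^{-z};q)_\infty}{z}=\frac{1-e^{-z}}{z}\,(qe^{-z};q)_\infty.
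\]
It is positive on $[0,\infty)$, with $E(0)=(q)_\infty$, and has no zeros with $\operatorname{Re}z\ge0$ and $|\operatorname{Im}z|<2\pi$. So $\ell(t,u):=\log|E(t+iu)|$ is smooth near $[0,2]\times[-2,2]$ and even in $u$. Put $g(x):=\ell(0,2x)$.

\begin{Lem}\label{lem:ratio}
For $x\in[0,1]$ and $t,y\in(0,1]$,
\[
\left|\log\frac{k_t(x,y)}{c_t(x,y)}-g(y)+g(x)\right|\le C\big(t+(x-y)^2\big).
\]
\end{Lem}

\begin{proof}
Substituting $(e^{-z};q)_\infty=zE(z)$ in the formula for $m$ and in \eqref{eq:k}, and comparing with \eqref{eq:c}, we get
\begin{equation}\label{eq:m}
m(y)=\frac{2(q)_\infty}{\pi}\,y^2|E(2iy)|^2
\end{equation}
and
\[
\frac{k_t(x,y)}{c_t(x,y)}=\frac{E(0)\,E(2t)\,|E(2iy)|^2}{|E(t+i(x+y))|^2\,|E(t+i(x-y))|^2}.
\]
Take logarithms and replace $t$ by $0$ on the right-hand side. As $\ell$ is smooth, this costs at most $Ct$. After subtracting $g(y)-g(x)$, what remains is
\[
\Big[g(x)+g(y)-2g\Big(\frac{x+y}2\Big)\Big]-2\Big[g\Big(\frac{x-y}2\Big)-g(0)\Big].
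\]
Both brackets are $O((x-y)^2)$ by Taylor's formula, because $g$ is smooth and even.
\end{proof}

The second lemma says that a path which comes close to the boundary has probably not started far away. Let $B_K:=\{\omega:\omega_0\le K\}$.

\begin{Lem}\label{lem:reversal}
Let $\lambda$ be either $\mu_\epsilon$ or $\nu$, and let $\kappa_t$ be the corresponding transition density. Suppose that $K>M$, $\beta<1$, and $\int_K^\infty\kappa_t(x,y)\,dy\le\beta$ for all $x<M$ and $t\in(0,T]$. Then
\[
(1-\beta)\,\lambda(A_{T,M})\le\lambda(A_{T,M}\cap B_K).
\]
\end{Lem}

\begin{proof}
Take a partition $0=t_0<\dots<t_n=T$, and let $F_j$ be the event that $j$ is the last index with $\omega_{t_j}<M$. This event depends only on $\omega_{t_j},\dots,\omega_{t_n}$. For $j\ge1$, by reversibility, the conditional density of $\omega_0$ given these coordinates is $\kappa_{t_j}(\omega_{t_j},\cdot)$. Therefore
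\[
(1-\beta)\lambda(F_j)\le\lambda(F_j\cap B_K),
\]
which is also true for $j=0$ since $F_0\subset B_K$. Sum over $j$. Along dyadic partitions, the union of the disjoint events $F_j$ increases to $A_{T,M}$, by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
We start with \eqref{eq:TV1}. Fix $N>0$, and let $\epsilon$ be so small that $\epsilon(K+N)\le1$ and $\epsilon T\le1$. Take $x\in[0,K]$ and a partition $0=t_0<\dots<t_n=T$. Write $R_j:=R^x_{t_j}$ and $s_j:=t_j-t_{j-1}$.

The transition density of $\Theta^\epsilon$ is $\epsilon k_{\epsilon t}(\epsilon x,\epsilon y)$, while $c_t(x,y)=\epsilon c_{\epsilon t}(\epsilon x,\epsilon y)>0$ for $y>0$. So the total variation distance between $P^\epsilon_x$ and $Q_x$, observed at the times $t_j$, equals $\esp(1-\Lambda)_+$, where
\[
\Lambda:=\prod_{j=1}^n\frac{k_{\epsilon s_j}(\epsilon R_{j-1},\epsilon R_j)}{c_{\epsilon s_j}(\epsilon R_{j-1},\epsilon R_j)}
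\]
and $k$ is taken to be zero outside $[0,\pi]^2$. On the event $\{\sup_{[0,T]}|\xi|\le N\}$ we have $\epsilon R_j\le1$ for all $j$. On this event, Lemma \ref{lem:ratio} gives
\begin{align*}
1-\Lambda\le-\log\Lambda
&\le g(\epsilon x)-g(\epsilon R_n)+C\epsilon T+C\epsilon^2\sum_{j=1}^n(R_j-R_{j-1})^2\\
&\le C\epsilon(N+T)+C\epsilon^2\sum_{j=1}^n\big(|\xi_{t_j}-\xi_{t_{j-1}}|^2\wedge(2N)^2\big).
\end{align*}
By \eqref{eq:tail}, the last sum has expectation at most $8NT$. This bound does not depend on the partition, and so
\[
\|P^\epsilon_x-Q_x\|_T\le\proba\Big(\sup_{[0,T]}|\xi|>N\Big)+C\epsilon(N+T)+C\epsilon^2NT.
\]
Letting $\epsilon\downarrow0$ and then $N\to\infty$ proves \eqref{eq:TV1}.

We turn to \eqref{eq:TV2}, and write $A=A_{T,M}$. By \eqref{eq:m}, the density of $\omega_0$ under $\mu_\epsilon$ is $3x^2|E(2i\epsilon x)/E(0)|^2$ on $[0,\pi/\epsilon]$. It tends to $3x^2$ uniformly on $[0,K]$. Together with \eqref{eq:TV1}, this yields, for every $K$,
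\begin{equation}\label{eq:local}
\|\mu_\epsilon(\cdot\cap B_K)-\nu(\cdot\cap B_K)\|_T\to0.
\end{equation}
Now take $K>M+3T$ and $\beta:=3T/(K-M)$. By \eqref{eq:tail},
\[
Q_x(\omega_t>K)\le\frac{2T}{K-M}\qquad\text{for }x<M,\ t\in(0,T].
\]
So Lemma \ref{lem:reversal} applies to $\nu$, and by \eqref{eq:TV1} it applies to $\mu_\epsilon$ for small $\epsilon$. It shows that $\nu(A)\le\nu(B_K)/(1-\beta)<\infty$, and that $\lambda(A\setminus B_K)\le\beta\lambda(A)$ for both measures. With \eqref{eq:local}, it also shows that $\limsup_{\epsilon\downarrow0}\mu_\epsilon(A)\le\nu(A)/(1-\beta)$. Splitting $A$ into $A\cap B_K$ and $A\setminus B_K$, we obtain
\[
\limsup_{\epsilon\downarrow0}\|\mu_\epsilon(\cdot\cap A)-\nu(\cdot\cap A)\|_T\le\beta\Big(1+\frac1{1-\beta}\Big)\nu(A).
\]
The right-hand side tends to zero as $K\to\infty$.
\end{proof}

\begin{Rem}
The weak convergence $\wt X^{(q,\epsilon)}\Rightarrow\Z^w$ in $D([0,\infty))$ from a fixed starting point $w\ge0$, which is \cite[Theorem 3.1]{Wang}, follows at once. Indeed, $\Theta^\epsilon$ then starts from $x_\epsilon:=\psi_\epsilon^{-1}(w)\to\sqrt w$. By \eqref{eq:TV1}, it can be coupled to agree with $R^{x_\epsilon}$ on $[0,T]$ with probability tending to one. By \eqref{eq:psi}, $\psi_\epsilon(R^{x_\epsilon})\to(R^{\sqrt w})^2$ uniformly on $[0,T]$.
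\end{Rem}

\section{Asymptotic excursion probability}\label{sec:excursion}

For $T>0$, define
\[
H(T):=\int_0^\infty\sqrt w\;\proba\Big(\inf_{t\in[0,T]}\Z^w_t<1\Big)\,dw.
\]
The substitution $w=x^2$ gives $H(T)=\frac23\nu(A_{T,1})$. This is finite by Theorem \ref{thm:TV}, and it is at least $2/3$.

\begin{Thm}\label{thm:excursion}
The limit $H:=\lim_{T\to\infty}H(T)/T$ exists and lies in $(0,\infty)$. For all $q\in(-1,1)$ and $L>0$, as $\epsilon\downarrow0$,
\[
u_\epsilon:=\proba\Big(\inf_{t\in[0,L]}X^{(q)}_t<b_q^-+\frac{\epsilon^2}{\sqrt{1-q}}\Big)\sim\epsilon^2\,\frac{(q)_\infty^3}{\pi}\,LH.
\]
\end{Thm}

Besides Theorem \ref{thm:TV}, we need only a crude mixing bound. In this section $C$ may also depend on $L$.

\begin{Lem}\label{lem:mixing}
Let $t\in(0,L]$. If the event $F$ depends on $\{\Theta_r\}_{r\le s}$ and the event $F'$ depends on $\{\Theta_r\}_{r\ge s+t}$, then $\proba(F\cap F')\le Ct^{-3}\,\proba(F)\proba(F')$.
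\end{Lem}

\begin{proof}
In \eqref{eq:k}, the numerator is at most $2t\prod_{k\ge1}(1+|q|^k)$, and the denominator is at least $(1-e^{-t})^4\prod_{k\ge1}(1-|q|^k)^4$. Hence $k_t(x,y)\le Ct^{-3}m(y)$, and the claim follows from the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excursion}]
The function $H(\cdot)$ is nondecreasing, and it is subadditive because $\nu$ is shift invariant. By Fekete's lemma, the limit $H$ exists and is finite.

Put $\gamma:=(q)_\infty^3/\pi$ and $\delta:=2\arcsin(\epsilon/2)\sim\epsilon$, so that $u_\epsilon=\proba(\inf_{[0,L]}\Theta<\delta)$. Fix $S,T>0$. By \eqref{eq:TV2},
\[
a:=\proba\Big(\inf_{[0,\delta T]}\Theta<\delta\Big)=\frac23\gamma\delta^3\mu_\delta(A_{T,1})\sim\gamma\delta^3H(T).
\]
Covering $[0,L]$ by intervals of length $\delta T$ gives $u_\epsilon\le\lceil L/(\delta T)\rceil\,a$.

For a lower bound, place $n:=\lfloor L/(\delta(T+S))\rfloor$ closed intervals of length $\delta T$ in $[0,L]$, separated by gaps of length $\delta S$. The $i$-th and $j$-th intervals are at distance at least $|i-j|\delta S$. By Bonferroni's inequality and Lemma \ref{lem:mixing},
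\[
u_\epsilon\ge na-n\sum_{j\ge1}\frac{Ca^2}{(j\delta S)^3}\ge na\Big(1-\frac{Ca}{\delta^3S^3}\Big).
\]
The two bounds together give
\[
\frac{H(T)}{T+S}\Big(1-\frac{CH(T)}{S^3}\Big)\le\liminf_{\epsilon\downarrow0}\frac{u_\epsilon}{\gamma L\epsilon^2}\le\limsup_{\epsilon\downarrow0}\frac{u_\epsilon}{\gamma L\epsilon^2}\le\frac{H(T)}T.
\]
Take $S=\sqrt T$ and let $T\to\infty$. Both ends tend to $H$, so $u_\epsilon/(\gamma L\epsilon^2)\to H$. Finally, the left end is positive for $T=1$ and large $S$, so $H>0$.
\end{proof}

The representation by a Cauchy process also identifies the constant.

\begin{Prop}
We have $H=\pi/2$. Consequently, $u_\epsilon\sim\frac12(q)_\infty^3L\epsilon^2$.
\end{Prop}

\begin{proof}
The process $\xi$ is transient, with Green function
\[
G(z)=\int_0^\infty\frac{t\,dt}{\pi^2(t^2+|z|^2)^2}=\frac1{2\pi^2|z|^2}.
\]
For a closed ball $B$, the equilibrium measure $e_B$ is the measure on $B$ such that $\int G(z-y)\,e_B(dy)$ is the probability that $z+\xi$ hits $B$ at some positive time. We use two classical facts, both recalled in \cite[Section 1]{CSS}. First, by \cite{Getoor} or \cite[Theorem 11.1]{PS},
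\[
\lim_{T\to\infty}\frac1T\int_{\R^3}\proba(z+\xi_t\in B\text{ for some }t\in[0,T])\,dz=e_B(B).
\]
Second, by M.~Riesz's formula \cite{Landkof}, the equilibrium measure of the unit ball has density $b\,(1-|y|^2)^{-1/2}$ for some constant $b$.

The hitting probability from $z=0$ is one, so $1=\frac{2b}\pi\int_0^1(1-r^2)^{-1/2}dr=b$. The total mass is therefore $4\pi\int_0^1r^2(1-r^2)^{-1/2}dr=\pi^2$. By scaling, it is $\pi^2r^2$ for the ball of radius $r$. In polar coordinates,
\[
2\pi H(T)=\int_{\R^3}\proba\Big(\inf_{t\in[0,T]}|z+\xi_t|<1\Big)\,dz.
\]
Comparing with the closed balls of radii $r<1$ and $1$, and letting $r\uparrow1$, we find $2\pi H=\pi^2$.
\end{proof}

\section{Minimum process}\label{sec:min}

\subsection{Representation of the limit}
Let $\{W_n\}_{n\in\N}$ be the points of a Poisson process on $(0,\infty)$ with intensity $\frac32w^{1/2}dw$. Given these points, let $\Z_n^{W_n}$ be independent two-sided tangent processes started from $W_n$. The limit process in \cite{Wang} is
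\[
\eta(t):=\inf_{n\in\N}\Z_{n,t}^{W_n},\qquad t\in\R.
\]
Since $\frac32w^{1/2}dw=3x^2dx$ for $w=x^2$, the square roots of the paths $\Z_n^{W_n}$ form a Poisson process $\Pi$ on $D(\R)$ with intensity $\nu$. Thus
\[
\eta=\rho^2,\qquad\text{where }\rho(t):=\inf_{\omega\in\Pi}\omega_t.
\]

The process $\rho$ is stationary because $\nu$ is shift invariant. It is bounded on $[0,T]$, since it lies below any one path of $\Pi$. For each $M\in\N$, only finitely many paths of $\Pi$ belong to $A_{T,M}$, by Theorem \ref{thm:TV}. Hence on $[0,T]$, and by stationarity on every compact interval, $\rho$ is almost surely a minimum of finitely many c\`adl\`ag paths. In particular, $\rho$ and $\eta$ have paths in $D(\R)$.

\begin{Rem}
Start independent Cauchy particles from a Poisson process in $\R^3$ of intensity $3/(4\pi)$, as in \cite{Port}. Then $\rho$ is the distance from the origin to the nearest particle. This is the Cauchy analogue of the Brownian example of Penrose \cite{Penrose91}. Superposing $n$ independent systems multiplies the intensity by $n$, and dilating space and time by $n^{1/3}$ restores it. So for i.i.d.\ copies $\eta_j$, the process $\{n^{2/3}\min_{j\le n}\eta_j(n^{-1/3}t)\}_{t\in\R}$ has the law of $\eta$. This is the semi-min-stability found in \cite{Wang}.
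\end{Rem}

\subsection{The Brown--Resnick-type limit theorem}
Let $X_i^{(q)}$, $i\in\N$, be i.i.d.\ copies of $X^{(q)}$, and define $\wt X_i^{(q,\epsilon)}$ and $\Theta_i^\epsilon$ accordingly.

\begin{Thm}\label{thm:BR}
For all $q\in(-1,1)$, as $n\to\infty$,
\[
\Big\{\min_{i=1,\dots,n}\wt X^{(q,\epsilon_n)}_{i,t}\Big\}_{t\in\R}\Rightarrow\{\eta(t)\}_{t\in\R}
\quad\text{in }D(\R),\qquad\text{where }\epsilon_n:=\Big(\frac{3\pi}{2(q)_\infty^3\,n}\Big)^{1/3}.
\]
\end{Thm}

In the angular coordinate more is true. Put $\rho_n(t):=\min_{i\le n}\Theta^{\epsilon_n}_{i,t}$.

\begin{Lem}\label{lem:min}
For every $T>0$, $\|\Law(\rho_n)-\Law(\rho)\|_T\to0$.
\end{Lem}

\begin{proof}
Fix $M>0$, write $A=A_{T,M}$, and note that $0<\nu(A)<\infty$. The choice of $\epsilon_n$ means that $\Law(\Theta^{\epsilon_n})=\mu_{\epsilon_n}/n$. So the number of indices $i\le n$ with $\Theta_i^{\epsilon_n}\in A$ is binomial with parameters $n$ and $\mu_{\epsilon_n}(A)/n$. Given this number, the corresponding paths are i.i.d.\ with law $\mu_{\epsilon_n}(\cdot\cap A)/\mu_{\epsilon_n}(A)$. Likewise, $\Pi\cap A$ consists of a Poisson number of i.i.d.\ paths, the mean number being $\nu(A)$ and the law of each path $\nu(\cdot\cap A)/\nu(A)$.

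By \eqref{eq:TV2}, the binomial law converges to the Poisson law, and the law of a single path on $[0,T]$ converges too, both in total variation. We can therefore couple the two systems so that, with probability tending to one, their paths in $A$ coincide on $[0,T]$.

Paths outside $A$ stay at or above $M$ on $[0,T]$. So when the coupling succeeds, $\rho_n\wedge M=\rho\wedge M$ on $[0,T]$. If in addition $\sup_{[0,T]}\rho<M$, then $\rho_n=\rho$ on $[0,T]$. Hence
\[
\limsup_{n\to\infty}\|\Law(\rho_n)-\Law(\rho)\|_T\le\proba\Big(\sup_{[0,T]}\rho\ge M\Big),
\]
which tends to zero as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BR}]
Since $\psi_{\epsilon_n}$ is increasing on $[0,\pi/\epsilon_n]$, the minimum process in the theorem is $Y_n:=\psi_{\epsilon_n}(\rho_n)$. Fix $T>0$. By Lemma \ref{lem:min} and stationarity, we can couple $\rho_n$ and $\rho$ so that they agree on $[-T,T]$ with probability tending to one. When they agree, \eqref{eq:psi} gives
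\[
\sup_{[-T,T]}|Y_n-\eta|\le\frac{\epsilon_n^2}{12}\sup_{[-T,T]}\rho^4.
\]
The left-hand side thus tends to zero in probability. The usual Skorokhod metric on $D(\R)$ satisfies $d(\omega,\omega')\le\sup_{[-T,T]}|\omega-\omega'|+e^{-T}$, as one sees by taking the identity for the time change. So for every bounded $1$-Lipschitz function $\Phi$ on $D(\R)$,
\[
\limsup_{n\to\infty}|\esp\Phi(Y_n)-\esp\Phi(\eta)|\le e^{-T}.
\]
As $T$ is arbitrary, $Y_n\Rightarrow\eta$.
\end{proof}

\end{document}
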